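# Continuum percolation from density distributions beyond nearest-neighbor interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pair connectedness of a one-dimensional fluid is known to follow exactly from its pair-distribution function $g$ if only nearest neighbors interact. We remove this restriction. If each particle interacts with $k$ neighbors on either side, through pair or many-body forces, the pair connectedness follows from a closed set of Volterra equations. Their only input is the density and the distribution functions $g^{(2)},\dots,g^{(k+1)}$ for successive separations within the connectivity range. The solution is unique and is reached by an iteration that converges faster than exponentially at any density. The order $k+1$ is optimal: we construct fluids that agree with the ideal gas up to $g^{(k)}$ but have a different mean cluster size. For algebraic tails we give an explicit error bound. For hard-core particles with a bounded pair potential of any finite range, $g$ and the density suffice. We prove a Lipschitz version of Henderson's theorem at all state points and obtain a convergent route from $g$ to the pair connectedness, in one dimension and, away from phase coexistence, in any dimension.

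## I. Introduction

Whether a composite conducts or a suspension gels depends on how its particles link up into clusters. The central quantity of this problem is the pair connectedness $P$ of Coniglio *et al.* [1]. Scattering experiments and liquid state theory, however, deliver density distributions, which do not distinguish connected from disconnected particles. It is therefore natural to ask which density distributions fix $P$, and how $P$ is computed from them.

Exact results for $P$ were first obtained in one dimension, for the ideal gas [2] and for hard rods [3,4]. Coupette, Härtel and Schilling [5] unified these cases by showing that, for any nearest-neighbor interaction, two Volterra equations lead from $g$ to $P$. For longer-ranged interactions and in higher dimensions their equation contains an unknown conditional probability, which they approximated. The subsequent nearest-neighbor connectedness theory [6] provides estimates of percolation thresholds.

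Other work beyond nearest neighbors has concerned the thermal structure. Fantoni and Santos [7] developed approximations for second-neighbor fluids. Chan, Heydenreich and Jansen [8] used Markov renewal theory to prove decay of correlations. Deng and Moody [9] report examples of point sets, built from multi-step Markov processes, that are fixed by finitely many correlation functions. We know of no exact equations leading from finitely many density distributions to $P$ once second neighbors interact.

For pair forces, $g$ and the density determine the potential in principle [10,11], and the pressure is strictly convex in the potential [12]. These statements supply neither an error estimate nor a convergent algorithm. A construction of the potential is available at low density [13], whereas a general convergence proof for the widely used iterative Boltzmann inversion is lacking [14].

Here we derive closure-free equations for any number $k$ of interacting neighbors. They reduce to those of Ref. [5] for $k=1$, and the order of the distribution functions they use cannot be lowered. For hard-core pair potentials of finite range, we also show that $P$ can be computed from $g$ and the density by a convergent iteration.

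Section II recalls the known equations and specifies the systems. Section III contains the derivation for $k$ neighbors, explicit cases and the proof of optimality. Section IV treats infinite range, $g$ as the only input, and higher dimensions.

## II. Established Relations

Two particles are directly connected if they are less than $d$ apart, and $\rho^2P$ is the density of pairs that belong to the same cluster. On a line we describe a configuration by the gaps $x_i>0$ between successive particles. Let $w_m(\mathbf x)$ be the joint probability density of $m$ consecutive gaps $\mathbf x=(x_1,\dots,x_m)$, with $w_0=1$. We write $|\mathbf x|=\sum_i x_i$ and $S_m=(0,d)^m$. Relations between densities are understood almost everywhere.

Two particles share a cluster exactly if all gaps between them are shorter than $d$. Hence

$$\rho P(r)=\sum_{m\ge1}\int_{S_m}\mathrm d\mathbf x\;w_m(\mathbf x)\,\delta(r-|\mathbf x|).\tag{1}$$

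For nearest-neighbor interactions the gaps are independent. With $w_1^\dagger(x)=\Theta(d-x)w_1(x)$, the result of Ref. [5] then reads

$$\rho g(r)=w_1(r)+\rho\int_0^r\mathrm dx\,w_1(x)\,g(r-x),\qquad
\rho P(r)=w_1^\dagger(r)+\rho\int_0^r\mathrm dx\,w_1^\dagger(x)\,P(r-x).\tag{2}$$

The first equation yields $w_1^\dagger$ from $g$ on $(0,d)$, and the second yields $P$ at all distances.

We consider instead a chain at pressure $p>0$ with energy

$$\beta H=\sum_i\Big[\sum_{j=1}^k u_j(x_{i+1}+\dots+x_{i+j})+U(x_{i+1},\dots,x_{i+k})\Big].\tag{3}$$

We assume that there are constants $B$ and $r_0$ with $u_j\ge-B$ everywhere, $u_j(r)\le B$ for $r\ge r_0$, and $|U|\le B$. Hard cores and divergent soft cores are allowed. In particular, the class contains the inverse square potentials with 2, 5 and 20 interacting neighbors that were treated approximately in Ref. [5].

We need two properties of these systems. First, no term of Eq. (3) couples the two sides of a block of $k-1$ gaps. This gives the Markov property familiar from transfer operator theory [8,15],

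$$w_m(\mathbf x)=w_k(x_1,\dots,x_k)\prod_{j=k+1}^m q(x_{j-k+1},\dots,x_j),\qquad
q(x_1,\dots,x_k)=\frac{w_k(x_1,\dots,x_k)}{w_{k-1}(x_1,\dots,x_{k-1})},\tag{4}$$

for $m\ge k$. We set $q=0$ where the denominator vanishes.

Second, a given gap enters $k(k+3)/2$ terms of Eq. (3). Replacing it by any value in $[r_0,r_0+1]$ raises each term by at most $2B$. The isobaric weight thus drops by at most a factor $\Lambda=\exp[\beta p(r_0+1)+k(k+3)B]$. Integrating over the replacement shows that the density of one gap, conditioned on all others, is at most $\Lambda$. Averaging over some of the other gaps gives

$$w_m(x_1,\dots,x_m)\le\Lambda\,w_{m-1}(x_1,\dots,x_{m-1}),\qquad
w_m(x_1,\dots,x_m)\le\Lambda\,w_{m-1}(x_2,\dots,x_m).\tag{5}$$

The same comparison bounds the conditional density of $k$ consecutive gaps from below on $[r_0,r_0+1]^k$. This is Doeblin's condition, which ensures that the stationary bulk limit exists. Section III uses only Eqs. (4) and (5), and $\Lambda$ may be replaced by any larger number.

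## III. Interactions with $k$ Neighbors

The input of the theory consists of the functions

$$G_n(\mathbf x)=\rho^n g^{(n+1)}(0,x_1,x_1+x_2,\dots,|\mathbf x|).$$

$G_n$ is the density for finding $n$ particles at successive spacings $\mathbf x$ to the right of a given particle, whatever lies between them. By contrast, $w_n$ requires the intervals to be empty.

To relate the two, let $f$ be a function of $m\ge n$ gaps. We define $\mathcal C_{nm}f(\mathbf x)$ by inserting $m-n$ further particles into $(0,|\mathbf x|)$, evaluating $f$ at the resulting gaps, and integrating over the ordered positions of the inserted particles. Then

$$G_n=\sum_{m\ge n}\mathcal C_{nm}w_m .\tag{6}$$

By Eq. (5), the $m$th term is at most $\Lambda^m|\mathbf x|^{m-n}/(m-n)!$, so the sums below may be rearranged freely. Insertion only shortens gaps. On $S_n$, therefore, $\mathcal C_{nm}f$ involves only the values of $f$ on $S_m$.

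Inserting particles in two rounds amounts to choosing which of them come first, so $\mathcal C_{nl}\mathcal C_{lm}=\binom{m-n}{l-n}\mathcal C_{nm}$. For $1\le n\le k$ it follows that

$$\sum_{l=n}^k(-1)^{l-n}\mathcal C_{nl}G_l=\sum_{m\ge n}\mathcal C_{nm}w_m\sum_{j=0}^{k-n}(-1)^j\binom{m-n}{j}.$$

The inner sum is $1$ for $m=n$, vanishes for $n<m\le k$, and equals $(-1)^{k-n}\binom{m-n-1}{k-n}$ for $m>k$. Thus

$$w_n=\sum_{l=n}^k(-1)^{l-n}\,\mathcal C_{nl}G_l-(-1)^{k-n}\sum_{m>k}\binom{m-n-1}{k-n}\mathcal C_{nm}w_m .\tag{7}$$

The first sum is a truncated inclusion–exclusion series of the kind used for nearest-neighbor distributions by Torquato, Lu and Rubinstein [16]. The point of truncating at order $k$ is that Eq. (4) expresses the entire remainder through $w_{k-1}$ and $w_k$. The cases $n=k$ and $n=k-1$ therefore close:

$$\begin{aligned}
w_k&=G_k-\sum_{m>k}\mathcal C_{km}w_m,\\
w_{k-1}&=G_{k-1}-\mathcal C_{k-1,k}G_k+\sum_{m>k}(m-k)\,\mathcal C_{k-1,m}w_m .
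\end{aligned}\tag{8}$$

For $k=1$ the second line is replaced by $w_0=1$. The system is of Volterra type, because the unknowns appear on the right only at spans shorter than $|\mathbf x|$.

We still have to show that Eq. (8) determines its solution. This needs care, since the system is nonlinear and its denominators become arbitrarily small inside a repulsive core.

Let $(a,b)$ be integrable trial functions for $(w_{k-1},w_k)$, with $a=1$ if $k=1$. Define $q'$ as the number in $[0,\Lambda]$ closest to $b/a$ if $a>0$, and $q'=0$ otherwise. Define $w_m'$ by Eq. (4) with $b$ and $q'$ in place of $w_k$ and $q$. One iteration step consists of evaluating the right-hand sides of Eq. (8) with $w'_m$.

The key estimate contains no denominator:

$$|w_k-w_{k-1}q'|\le E:=|w_k-b|+\Lambda\,|w_{k-1}-a|.\tag{9}$$

There are three cases.

1. If $a>0$ and $0\le b\le\Lambda a$, then $b=aq'$, and Eq. (9) is the triangle inequality.
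2. If $a>0$ and $b>\Lambda a$, then $q'=\Lambda$, and $0\le\Lambda w_{k-1}-w_k\le\Lambda(w_{k-1}-a)+(b-w_k)$.
3. Otherwise $q'=0$. Then $w_k\le w_k-b$ if $b<0$, and $w_k\le\Lambda(w_{k-1}-a)$ if $a\le0$.

We now pass from $w_m$ to $w'_m$ by replacing one factor of Eq. (4) at a time, from right to left. When the factor ending in $x_j$ is replaced, the factors to its right are bounded by $\Lambda^{m-j}$. Those to its left form $w_{j-1}$, which by Eq. (5) is at most $\Lambda^{j-k}w_{k-1}(x_{j-k+1},\dots,x_{j-1})$. The last replacement is $w_k\to b$. With Eq. (9) we obtain

$$|w_m-w'_m|\le\Lambda^{m-k}\sum_{j=k}^mE(x_{j-k+1},\dots,x_j).\tag{10}$$

For a function of $n$ gaps let $\|f\|_s=\int_{S_n}e^{-s|\mathbf x|}|f|\,\mathrm d\mathbf x$. We measure the error by $\Delta_s=\|a-w_{k-1}\|_s+\|b-w_k\|_s$. For $s\ge\Lambda$ we have $\|E\|_s\le\Delta_s$, and

$$\|w_m-w'_m\|_s\le(m-k+1)\Big(\frac\Lambda s\Big)^{m-k}\Delta_s,\qquad
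\|\mathcal C_{nm}f\|_s\le\binom{m-1}{n-1}\|f\|_s .\tag{11}$$

The first bound is the integral of Eq. (10). The second holds because insertion preserves the span, and any $n-1$ of the $m-1$ inner particles can be the original ones.

We insert Eq. (11) into Eq. (8) and put $m=k+j$. Using $(j+1)\binom{k+j-1}{k-2}=(k-1)\binom{k+j-1}{j}$ and $\binom{k+j-1}{j}\le k^j$, we find for $s\ge4k\Lambda$

$$\Delta_s^{\rm new}\le\Delta_s\sum_{j\ge1}(jk+1)\Big(\frac{k\Lambda}{s}\Big)^j\le\frac{4k^2\Lambda}{s}\,\Delta_s .\tag{12}$$

For large $s$ the prefactor is smaller than one, so $(w_{k-1},w_k)$ is the only fixed point. Starting from vanishing trial functions gives $\Delta_s\le2$ initially, and $\Delta_0\le e^{skd}\Delta_s$ always holds. After $N\ge4k^2\Lambda d$ steps we may choose $s=N/(kd)$, which yields

$$\Delta_0^{(N)}\le2\left(\frac{4e\,k^3\Lambda d}{N}\right)^N .\tag{13}$$

With a hard core of length $\sigma$, the iteration terminates. All iterates vanish when a gap is shorter than $\sigma$, so by Eq. (10) each step moves the shortest span carrying an error outward by $\sigma$. The result is exact after $\lceil kd/\sigma\rceil$ steps.

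Once $q$ is known on $S_k$, the rest is linear. Let $F(\mathbf y;r)$ be the density of connected particles at distance $r$ to the right of a particle whose preceding gaps are $\mathbf y\in S_{k-1}$, with $F=0$ for $r<0$. Writing $q^\dagger(\mathbf y,x)=\Theta(d-x)\,q(\mathbf y,x)$ and conditioning on the next gap gives

$$F(\mathbf y;r)=q^\dagger(\mathbf y,r)+\int_0^r\mathrm dx\;q^\dagger(\mathbf y,x)\,F(y_2,\dots,y_{k-1},x;\,r-x).\tag{14}$$

For $k=1$ the argument $\mathbf y$ is absent. The $n$-fold iterate of the integral operator is bounded by $(\Lambda r)^n/n!$, so Eq. (14) has a unique locally bounded solution, its Neumann series. This series generates the products in Eq. (4). Equation (1) therefore becomes

$$\rho P(r)=\sum_{m=1}^{k-1}\int_{S_m}\mathrm d\mathbf x\;w_m(\mathbf x)\,\delta(r-|\mathbf x|)+\int_{S_{k-1}}\mathrm d\mathbf y\;w_{k-1}(\mathbf y)\,F(\mathbf y;r-|\mathbf y|),\tag{15}$$

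where the $w_m$ with $m<k-1$ are given by Eq. (7). Finally, we apply Eq. (11) with $s=4k\Lambda$ to the terms of Eqs. (1) and (7), whose coefficients grow only polynomially in $m$. This bounds the integrated error of $P$ on any finite interval by a constant times $\Delta_0^{(N)}$.

*In summary, for every system of the form (3), at any pressure and temperature, Eqs. (4) and (8) have exactly one integrable solution with $0\le w_k\le\mathrm{const}\cdot w_{k-1}$. The iteration converges to it at the rate (13), and Eqs. (14) and (15) give the exact pair connectedness at all distances. The only input is $\rho$ and $g^{(2)},\dots,g^{(k+1)}$ for successive separations below $d$.*

### A. Explicit cases

For $k=1$, Eq. (8) states that $\rho g$ is the sum of all convolution powers of $w_1$, and $F=\rho P$. These are the two equations (2).

The ideal gas provides a check for $k=2$. Here $G_n=\rho^n$ and $w_m=\rho^me^{-z}$ with $z=\rho|\mathbf x|$. The two lines of Eq. (8) become

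$$e^{-z}=1-e^{-z}(e^z-1),\qquad e^{-z}=1-z+e^{-z}(ze^z-e^z+1),$$

and both hold identically.

For hard cores with thin shells, $\sigma<d\le2\sigma$, no particle fits into a connected gap. Then $w_n=G_n$ on $S_n$ and no iteration is needed. For $k=2$ we obtain

$$P(r)=\sum_{m\ge1}\rho^{m-1}\int_{(\sigma,d)^m}\mathrm d\mathbf x\;\delta(r-|\mathbf x|)\,g(x_1)\prod_{i=1}^{m-1}\frac{g^{(3)}(0,x_i,x_i+x_{i+1})}{g(x_i)} .\tag{16}$$

This is exact, for example, for the square-well fluids of range up to $3\sigma$ studied in Ref. [7].

### B. Fluids that mimic the ideal gas

One might hope that a better scheme could do without $g^{(k+1)}$. Point processes are known not to be fixed by their pair correlations [17,18]. We now construct, for every $k\ge2$, an example within the class (3) in which the missing information changes the connectivity.

Put $h=d/2$. Let $\phi$ be a bounded probability density of $k$ gaps, supported on

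$$|x_1-(d-h/3)|<h/10,\qquad |x_i-(d-2h/3)|<h/10\quad(2\le i\le k).$$

The gaps join particles $0,\dots,k$. Moving particle $0$ to the left by $h$, or another particle to the right by $h$, changes the gap vector by

$$\mathbf v_0=h\mathbf e_1,\qquad \mathbf v_j=h(\mathbf e_j-\mathbf e_{j+1})\quad(0<j<k),\qquad \mathbf v_k=h\mathbf e_k .$$

We define

$$A(\mathbf x)=\sum_{J\subseteq\{0,\dots,k\}}(-1)^{|J|}\,\phi\Big(\mathbf x-\sum_{j\in J}\mathbf v_j\Big).\tag{17}$$

No gap is shortened by more than $h$, so all gaps in the support of $A$ are positive. The function has three properties.

1. Its integral along each direction $\mathbf v_j$ vanishes, because the terms with and without $j$ cancel. Thus $A$ integrates to zero over its first gap, over its last gap, and over the position of any inner particle.
2. On its support, the possible values of $x_1$ differ from those of $x_2,\dots,x_k$, even modulo $h$. Hence two copies of $A$ on distinct but overlapping windows of gaps have a vanishing product.
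3. Every nonempty $J$ lengthens some gap beyond $d$. This is the first gap if $0\in J$, and gap number $\min J$ otherwise. Hence $\int_{S_k}A=1$.

Let $f(x)=\rho e^{-\rho x}$ and $\chi=A/\prod_{i=1}^kf(x_i)$. In Eq. (3) we choose $u_j=0$, $\beta p=\rho$ and $U=-\ln(1+\varepsilon\chi)$, where $|\varepsilon|\sup|\chi|<1$ and $|\varepsilon|<e^{-\rho d}$. The weight of a chain of $m$ gaps is

$$\prod_{i=1}^m f(x_i)\prod_{j=k}^m\big[1+\varepsilon\chi(x_{j-k+1},\dots,x_j)\big].$$

By property 1, integrating out an end gap gives the same expression for the shorter chain. The expression therefore equals $w_m$. In particular $w_1=f$, so the density is $\rho$. By property 2, $w_m$ is a sum over all tilings of the $m$ gaps by single gaps of weight $f$ and blocks of $k$ gaps of weight $\varepsilon A$.

Consider Eq. (6) for $n\le k-1$. At most $k-2$ inner particles are held fixed, whereas each block has $k-1$ inner particles. One of these is integrated over, so every tiling that contains a block drops out. Only the ideal gas term remains, and

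$$g^{(2)}=\dots=g^{(k)}\equiv1\quad\text{at all distances.}\tag{18}$$

In the integral of Eq. (1), on the other hand, a single gap contributes $1-e^{-\rho d}$ and a block contributes $\varepsilon$, by property 3. Summing the geometric series over tilings gives the mean cluster size

$$1+2\rho\int_0^\infty\mathrm dr\,P(r)=\frac{2}{e^{-\rho d}-\varepsilon}-1 .\tag{19}$$

*Hence no method based on $\rho$ and $g^{(2)},\dots,g^{(k)}$, even at all distances, is exact for all $k$-neighbor interactions.*

## IV. Generalizations

The example above relies on many-body forces, and all systems so far have finitely many interacting neighbors. We now turn to pair potentials, for which we can extend the range, reduce the input and leave one dimension.

### A. Interactions of infinite range

Let all pairs on the line interact through a potential with hard core $\sigma$ and $|\beta V(r)|\le v(r)$ for $r\ge\sigma$. We assume that $v$ is nonincreasing and that

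$$\delta_k=\sum_{m>k}(m-k)\,v(m\sigma)<\infty .$$

This is the classical finite first moment condition for a unique bulk state [19]. For any $k$, the true $w_1,\dots,w_k$ can be sampled directly. They also follow from finitely many $G_l$, since the remainder in Eq. (7) vanishes on $S_n$ once the truncation order exceeds $nd/\sigma$. Let $P_k$ be the result of inserting these functions into Eqs. (14) and (15).

To bound the error, we fix all gaps to the left of some particle in a finite chain. The gaps to its right are coupled to those beyond the nearest $k-1$ on the left only through pairs spanning at least $k$ gaps on the left and one on the right. There are at most $m-k$ such pairs spanning $m$ gaps. Their total energy thus lies within $\pm\delta_k$ in units of $k_BT$.

Dropping these pairs changes the normalized conditional density of the next gap by a factor within $e^{\pm2\delta_k}$. The resulting reference density depends only on the nearest $k-1$ gaps. Both $w_j/w_{j-1}$ for $j>k$ and $w_k/w_{k-1}$ are averages of the true conditional density over more distant gaps. They therefore agree up to a factor within $e^{\pm4\delta_k}$, uniformly in the chain length and hence in the bulk.

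Equation (4) thus holds up to a factor within $e^{\pm4\delta_k(m-k)}$. All terms of Eq. (1) are nonnegative, and only $m\le r/\sigma$ contributes. Consequently

$$e^{-\kappa(r)}P_k(r)\le P(r)\le e^{\kappa(r)}P_k(r),\qquad \kappa(r)=4\delta_k\max(0,\,r/\sigma-k).\tag{20}$$

The exponential decay rates of $P$ and $P_k$ differ by at most $4\delta_k/\sigma$. For a tail $r^{-\alpha}$ with $\alpha>2$ this is $O(k^{2-\alpha})$, and hence $O(k^{-4})$ for dispersion forces.

### B. The pair distribution as the only input

We first work in arbitrary dimension $D$. Consider a pair potential with hard core $\sigma$ that vanishes beyond some $R>\sigma$, with no restriction on $R/\sigma$. We collect the parameters and the data in

$$\theta=(\theta_0,\theta_1)=(\beta\mu,\,-\beta V),\qquad \mathbf m=(\rho,\,\tfrac12\rho^2g).$$

Both belong to the Hilbert space $\mathbb R\oplus L^2(\mathcal A)$, with even functions on $\mathcal A=\{\sigma\le|\mathbf r|\le R\}$. We assume that the true parameters $\theta^*$ lie in the set $K$ defined by $|\theta_0|\le M$ and $|\theta_1|\le M$, where $M$ is known but arbitrarily large.

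An allowed configuration of $N$ particles has the weight $e^{X_\theta}$, where $X_\theta=\theta_0N+\sum_{i<j}\theta_1(\mathbf r_i-\mathbf r_j)$. Let $n_R$ be the largest number of particles within distance $R$ of a point. Inserting a particle multiplies the weight by at most $\zeta=e^{M(1+n_R)}$. Hence $\rho\le\zeta$ and $\rho^2g\le\zeta^2$, and a region of volume $W$ is empty with probability at least $e^{-\zeta W}$, whatever lies outside it.

Let $\pi(\theta)=\lim|\Omega|^{-1}\ln\Xi_\Omega(\theta)$ be the reduced pressure, where $\Xi_\Omega$ is the grand partition function of a box $\Omega$. We use the known tangent inequality [12, Sec. 3]: if $\mathbf m$ belongs to a translation-invariant equilibrium state at $\theta$, then

$$\pi(\theta')\ge\pi(\theta)+\langle\theta'-\theta,\mathbf m\rangle .\tag{21}$$

The second derivative of $\ln\Xi_\Omega$ in a direction $\eta=(\eta_0,\eta_1)$ is $\operatorname{Var}X_\eta$. We bound it from below by conditioning, in the spirit of the lattice result of Dobrushin and Nakhapetyan [20].

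Tile $\Omega$ with cubes of side $4R$, each made of a central cube of side $2R$ and a surrounding frame. Given the particles in all frames, the central cubes are independent. Thus $\operatorname{Var}X_\eta$ is at least the sum of their mean conditional variances. A frame is empty with probability at least $e^{-\zeta(4R)^D}$, in which case its central cube is an isolated system. Keeping only configurations of zero, one and two particles, we bound the variance of this system from below by

$$e^{-\zeta(2R)^D}\min_t\Big[t^2+e^{-M}(2R)^D(\eta_0-t)^2+\tfrac12e^{-3M}R^D\!\int_{\mathcal A}\mathrm d\mathbf r\,\big(2\eta_0+\eta_1(\mathbf r)-t\big)^2\Big].$$

Here we used that a pair with separation in $\mathcal A$ can be placed in a volume of at least $R^D$. Since

$$\eta_0=(\eta_0-t)+t,\qquad \eta_1=(2\eta_0+\eta_1-t)-2(\eta_0-t)-t,$$

the bracket is at least a positive constant times $\|\eta\|^2$. Therefore $\operatorname{Var}X_\eta\ge c\,|\Omega|\,\|\eta\|^2$ throughout $K$, with $c>0$ depending only on $D,\sigma,R$ and $M$.

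It follows that $\pi(\theta)-\frac c2\|\theta\|^2$ is convex on $K$. By Eq. (21), its directional derivatives at $\theta$ are bounded below by $\langle\eta,\mathbf m-c\theta\rangle$, so $\mathbf m-c\theta$ is a tangent. Adding the tangent inequalities at $\theta$ and $\theta'$ gives

$$\langle\theta-\theta',\mathbf m-\mathbf m'\rangle\ge c\,\|\theta-\theta'\|^2,\qquad\text{and hence}\qquad \|\theta-\theta'\|\le\frac1c\,\|\mathbf m-\mathbf m'\|.\tag{22}$$

This is a Lipschitz form of Henderson's theorem, valid even at phase transitions. The bound $M$ matters: for divergent soft cores the inversion is ill-posed [21].

Given the data $\mathbf m^*$, we start anywhere in $K$ and iterate

$$\theta^{n+1}=\Pi\big[\theta^n+\alpha_n(\mathbf m^*-\mathbf m^n)\big].\tag{23}$$

Here $\mathbf m^n$ belongs to any translation-invariant equilibrium state at $\theta^n$, and $\Pi$ clips all values to $[-M,M]$. This is a projected gradient method for Shell's relative entropy [22], and Eq. (22) makes the standard analysis of such methods [23] applicable. Since $\Pi$ does not increase distances and fixes $\theta^*$, the error $e_n=\|\theta^n-\theta^*\|^2$ obeys

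$$e_{n+1}\le(1-2c\alpha_n)\,e_n+\alpha_n^2\,\|\mathbf m^n-\mathbf m^*\|^2 .\tag{24}$$

The last norm is bounded by a constant $b_0$. For $\alpha_n=1/(cn)$, induction on $n$ gives

$$e_{n+1}\le\frac{b_0^2}{c^2n}\quad\text{in every dimension.}\tag{25}$$

On the line, convergence is geometric. Divide the line into cells of length $R$. Their contents form a Markov chain in which each cell is empty with conditional probability at least $\gamma=e^{-\zeta R}$. Conditioning on the past thus changes the probability of events $l$ or more cells ahead by at most $(1-\gamma)^l$. In particular, the bulk state is unique. For observables $Y,Y'$ separated in this way, Ibragimov's inequality [24] gives

$$|\operatorname{Cov}(Y,Y')|\le2(1-\gamma)^{l/2}\langle Y^2\rangle^{1/2}\langle Y'^2\rangle^{1/2}.$$

Write $X_\eta$ as a sum over cells, assigning each pair to the cell of its left member. Each summand involves two adjacent cells and a bounded number of particles. By the Cauchy–Schwarz inequality and $\rho^2g\le\zeta^2$, its mean square is at most a constant times $\|\eta\|^2$. Summing covariances yields

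$$\operatorname{Var}X_\eta\le C\,|\Omega|\,\|\eta\|^2,\qquad |\operatorname{Cov}(Y,X_\eta)|\le C_Y\|\eta\|\tag{26}$$

for bounded local $Y$. The constant $C_Y$ depends on $Y$ only through its bound and its spatial extent.

Derivatives of averages with respect to $\theta$ are covariances with $X_\eta$. Integrating the first bound along a segment in $K$ and taking the bulk limit gives $\|\mathbf m-\mathbf m'\|\le C\|\theta-\theta'\|$. With the constant step $\alpha_n=c/C^2$, Eq. (24) becomes

$$e_{n+1}\le(1-c^2/C^2)\,e_n .\tag{27}$$

In the second bound, let $Y$ count connected pairs whose left member lies in a unit interval and whose separation $r$ is below $L$, weighted with an arbitrary sign depending on $r$. This observable is bounded and local. Together with Eq. (22) we obtain

$$\int_0^L\mathrm dr\,\big|\rho^2P-\rho'^2P'\big|\le C_L\|\theta-\theta'\|\le\frac{C_L}{c}\,\|\mathbf m-\mathbf m'\| .\tag{28}$$

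In one dimension each step involves only integral equations. With $k=\lfloor R/\sigma\rfloor$, the transfer kernel is

$$T(x_1,\dots,x_k)=\Theta(x_k-\sigma)\exp\Big[\theta_0-\beta px_k+\sum_{j=1}^k\theta_1(x_j+\dots+x_k)\Big],$$

where $p$ is chosen to make the leading eigenvalue one. The normalized left and right eigenfunctions give $w_{k-1}=\psi_L\psi_R$ and $w_k=\psi_LT\psi_R$ in the usual way [15]. Then $\rho$ is the inverse mean gap, $g$ follows from Eq. (6), and $P$ follows from Eq. (15).

*Thus, for one-dimensional hard-core fluids with a bounded pair potential of any finite range $R$, the density and $g$ on $[\sigma,R]$ determine $P$ at all distances. The dependence is Lipschitz continuous in the sense of Eq. (28), and iteration (23) reaches $P$ geometrically fast.*

### C. Higher dimensions

Equation (25) holds for every $D$, so it remains to pass from the parameters to the connectivity. We assume that the translation-invariant equilibrium state at $\theta^*$ is unique. No such assumption is needed for the iterates.

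In any bounded region, the states at $\theta^n$ have uniformly bounded particle numbers and probability densities. Every subsequence therefore has a further subsequence along which the averages of all bounded local observables converge. The limit is translation invariant.

Let $b_\theta(\mathbf r|\omega)\le\zeta$ be the Boltzmann factor for inserting a particle at $\mathbf r$ into the configuration $\omega$. A state is in equilibrium at $\theta$ if and only if [25]

$$\Big\langle\sum_{\mathbf r\in\omega}Y(\mathbf r,\omega\setminus\mathbf r)\Big\rangle=\int\mathrm d\mathbf r\,\big\langle Y(\mathbf r,\omega)\,b_\theta(\mathbf r|\omega)\big\rangle\tag{29}$$

for all bounded local $Y$ with bounded support in $\mathbf r$. With $\eta=\theta^n-\theta^*$, the average of $|b_{\theta^n}-b_{\theta^*}|$ is at most $\zeta\big(|\eta_0|+\zeta\int_{\mathcal A}|\eta_1|\big)$. This tends to zero by Eq. (25). Every limit thus satisfies Eq. (29) at $\theta^*$ and is the true state, so the whole sequence converges.

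Let $P_{[L]}$ count only connections along paths that stay within distance $L$ of the first particle. Its integral against a bounded test function of bounded support is, up to the factor $\rho^2$, the average of a bounded local observable. Moreover, $P_{[L]}$ increases to $P$ as $L\to\infty$. In the sense of such integrals, therefore,

$$P=\lim_{L\to\infty}\lim_{n\to\infty}P^{\,n}_{[L]},\tag{30}$$

on either side of the percolation threshold.

If the true state has no infinite cluster, the cutoff can be dropped. The tested difference $P^n-P^n_{[L]}$ is bounded by a constant times the density of particles whose cluster reaches beyond distance $L$. This is again a local average. It converges to its true value as $n\to\infty$, and that value vanishes as $L\to\infty$. Hence $P^n\to P$.

## V. Conclusion

The exact relation between density distributions and connectivity extends to any number $k$ of interacting neighbors on the line. No closure is required, and the input remains confined to separations within the connectivity range. Distribution functions up to order $k+1$ are sufficient and, in general, necessary. For hard-core pair potentials of finite range, $g$ and the density are enough, provided $g$ is known over the range of the interaction and a bound on the parameters is given.

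Some limitations remain. The constants in our estimates are crude, and we have not tested the schemes numerically. Tails as slow as $r^{-2}$ are covered only for finitely many interacting neighbors. For $D\ge2$, each step of iteration (23) requires the solution of a thermal problem, and the connectivity must be evaluated in the resulting states. Equation (30) is thus a convergent reconstruction of $P$ from $g$, but a closed integral equation in higher dimensions remains to be found.
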